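\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The Magnetosphere of an Aligned Pulsar]{Existence of the Force-Free Magnetosphere of an Aligned Pulsar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pulsar equation $(1-r^2)(\Psi_{rr}+\Psi_{zz})-\frac{1+r^2}{r}\Psi_r+I(\Psi)I'(\Psi)=0$, which describes the force-free Maxwell field around a rotating magnetic dipole. The current $I$ is unknown and has to be chosen so that the solutions on the two sides of the light cylinder $r=1$ fit together. Such solutions have so far been obtained only numerically. We prove that a weak solution exists for every position $r_Y\in(0,1]$ of the tip of the closed zone, including the case $r_Y=1$ of Contopoulos, Kazanas and Fendt. The solution is continuous and has finite energy across the light cylinder, and its Maxwell stress is divergence free away from the dipole. All of its open flux crosses the light cylinder, and its spin-down power is positive. The proof uses no smallness assumption. It combines a virial inequality with a minimizing property of monotone solutions.
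\end{abstract}
\maketitle

\section{Introduction}

Let $r_Y\in(0,1]$ be given. In the quarter plane $Q=\{r>0,\,z>0\}$ we study the pulsar equation
\begin{equation}\label{pulsar}
(1-r^2)(\Psi_{rr}+\Psi_{zz})-\frac{1+r^2}{r}\Psi_r+I(\Psi)I'(\Psi)=0 .
\end{equation}
The unknowns are the flux function $\Psi\geq0$, the current $I$, and a number $\psi_o>0$ called the open flux. With $R=\sqrt{r^2+z^2}$ they are subject to the conditions
\begin{itemize}
\item[(B1)] $\Psi=r^2/R^3+o(1/R)$ as $R\to0$, and $\Psi(0,z)=0$ for $z>0$;
\item[(B2)] $\Psi(r,0)>\psi_o$ and $\Psi_z(r,0)=0$ for $0<r<r_Y$, and $\Psi(r,0)=\psi_o$ for $r\geq r_Y$;
\item[(B3)] $I(\psi)=0$ for $\psi>\psi_o$;
\item[(B4)] $\Psi(r,z)\to0$ as $z\to\infty$, for every $r$.
\end{itemize}
The set $\{\Psi>\psi_o\}$ is the closed zone, its tip $(r_Y,0)$ is the Y-point, and $\{r=1\}$ is the light cylinder. By (B2) and (B4) every flux value in $(0,\psi_o)$ occurs on every cylinder around the axis.

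\subsection{Analytical aspects of the pulsar problem}

The model goes back to Goldreich, Julian \cite{GJ}. Equation \eqref{pulsar} was derived in 1973 by Michel \cite{Michel2} and by Scharlemann, Wagoner \cite{SW}. Michel found an explicit global solution with a monopole in place of the dipole \cite{Michel2}, and a dipole solution with $I=0$ which is valid only for $r<1$ \cite{Michel1}. For the dipole, the first global numerical solution was obtained by Contopoulos, Kazanas, Fendt \cite{CKF}, with $r_Y=1$. Goodwin et al.\ \cite{GMMW} and Timokhin \cite{Tim} computed solutions with $r_Y<1$; see \cite{RCAN} for recent computations. Uzdensky \cite{Uzd} and Gruzinov \cite{Gru} analyzed the Y-point by formal local expansions, and \cite{Gru} points out that the numerical evidence leaves the existence of a stationary magnetosphere uncertain. For magnetostatic fields near a dipole, where no light cylinder is present, there is a recent well-posedness result \cite{SV}. We know of no existence proof for \eqref{pulsar} with (B1)--(B4), for any $r_Y$ or in any class of solutions.

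Three features separate the problem from a semilinear elliptic one.
\begin{itemize}
\item The principal part changes sign at $r=1$, and this line has zero capacity from either side. For a given $I$ the inner and the outer problem decouple. Their traces on $r=1$ agree only for special $I$.
\item The two sides have opposite variational structure. Inside, the term $I^2$ enters the energy with a minus sign, and outside with a plus sign.
\item The current is expected to jump at $\psi_o$, so that the boundary of the closed zone is a free current sheet. We have no a priori bound on $I'$, and weak convergence of currents does not suffice to pass to a limit.
\end{itemize}
We couple $(I^2)'$ to the mismatch of the traces, as is done in the numerical iteration of \cite{CKF}. Our coupling is designed so that the mismatch has a sign in the radial virial identity. This identity controls $\nabla\Psi$ without the degenerate factor $1-r^2$. The second tool is the calibration of Alberti, Ambrosio, Cabr\'e \cite{AAC}, by which monotone solutions are minimizers. Together they bound the current and exclude its oscillation.

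\subsection{Main results}

Because of the current sheets we use the conservative form of the equation, which is the standard one in force-free electrodynamics \cite{Kom}. We extend $\Psi$ evenly in $z$ and view $(r,\phi,z)$ as cylindrical coordinates in $\R^3$. We call $(\Psi,I)$ a \emph{weak solution} if the following holds. The function $\Psi$ is continuous in $\R^3\setminus\{0\}$. The function $I\geq0$ is bounded, and continuous at every point outside a null set $\cN$. There is a bounded function $H(r,|z|)\geq0$, equal to $I(\Psi)$ a.e.\ on $\{\Psi\notin\cN\}$, such that the fields
\begin{equation}\label{fields}
E=-\nabla\Psi,\qquad B=\frac1r\bigl(\nabla\Psi\times e_\phi-\sgn(z)He_\phi\bigr)
\end{equation}
belong to $L^2_{loc}(\R^3\setminus\{0\})$ and
\begin{equation}\label{divT}
\Div T=0\ \mbox{ in }\mathcal D'(\R^3\setminus\{0\}),\qquad T=\tfrac12(|E|^2+|B|^2)\Id-E\otimes E-B\otimes B .
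\end{equation}
The function $H$ only fills in the graph of $I$ at the values in $\cN$. Since $\nabla\Psi=0$ a.e.\ on $\Psi^{-1}(\cN)$, we have $H=I(\Psi)$ a.e.\ on $\{\nabla\Psi\neq0\}$. Equation \eqref{divT} includes the balance of forces on the light cylinder, on all current sheets and at the Y-point.

\begin{theorem}[Existence]\label{T:exist}
For every $r_Y\in(0,1]$ there are $\psi_o>0$ and a weak solution $(\Psi,I)$ of \eqref{pulsar} which satisfies {\rm(B1)--(B4)}. The function $\Psi$ is nonincreasing in $z>0$. The closed zone is a bounded subset of $\{r<r_Y\}$, and $\Psi$ is smooth in it.
\end{theorem}

The second result shows that the solution carries an outgoing wind. Part (iii) is a mean square form of the condition $x\cdot\nabla\Psi=0$, which is imposed at large distance in \cite{Tim}.

\begin{theorem}[The wind]\label{T:wind}
The solution of Theorem~\ref{T:exist} has the following properties:
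\begin{itemize}
\item[(i)] $I(\psi)\leq3\psi$ for all $\psi$, and $\int_0^{\psi_o}I\,d\psi>0$;
\item[(ii)] $\int_{1<|x|<t}(|E|^2+|B|^2)\,dx\leq Ct$ for all $t>1$;
\item[(iii)] $\int_{|x|>1}(x\cdot\nabla\Psi)^2|x|^{-3}\,dx<\infty$.
\end{itemize}
\end{theorem}

The computations suggest that the solution is unique for each $r_Y$, that $\Psi$ and $I$ are smooth in the open zone, and that $|B|>|E|$. We do not prove these three properties.

\subsection{Physical context of the problem}\label{S:phys}

The plasma around a neutron star has negligible inertia. Maxwell's equations are therefore closed by $E\cdot B=0$ and by the vanishing of the Lorentz force $(\Div E)E+(\nabla\times B)\times B=-\Div T$. We use units in which the speed of light, the angular velocity and the dipole moment are one. A stationary axisymmetric field whose lines rotate with the star then has the form \eqref{fields}. The flux of $E\times B$ through a sphere around the star is $4\pi\int_0^{\psi_o}I\,d\psi$. So Theorem~\ref{T:wind}(i) says that the aligned rotator loses energy, as predicted in \cite{GJ}.

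Throughout the paper we write
\begin{gather*}
a=\frac{1-r^2}{r},\qquad \cA\Psi=r\,\nabla\cdot(a\nabla\Psi),\\
P=(1-r^2)(\Psi_r^2-\Psi_z^2),\qquad S=2(1-r^2)\Psi_r\Psi_z,\qquad q=\frac{\Psi_r^2}{r}+r\Psi_z^2 ,
\end{gather*}
where $\nabla=(\pa_r,\pa_z)$. Integrals over planar sets are taken with respect to $dr\,dz$. Equation \eqref{pulsar} reads $\cA\Psi+\frac12U'(\Psi)=0$ with $U=I^2$. Multiplication by $2r\Psi_r$ and by $2\Psi_z/r$ turns it into
\begin{align}
\pa_r\bigl(U(\Psi)+P\bigr)+\pa_zS&=2q,\label{lawR}\\
\pa_r\frac Sr+\pa_z\frac{U(\Psi)-P}{r}&=0,\label{lawZ}
\end{align}
where the first identity has been divided by $r$. Conversely, these identities imply \eqref{pulsar} wherever $\Psi$, $U$ are smooth and $\nabla\Psi\neq0$.

From \eqref{fields} we find $2r^2T_{rr}=H^2+P$, $2r^2T_{zz}=H^2-P$, $2r^2T_{rz}=S$ and $r(T_{rr}+T_{\phi\phi})=q$. By symmetry it suffices to test \eqref{divT} with fields $r\xi e_r+r\eta e_\phi+\chi e_z$, where $\xi,\eta$ are even and $\chi$ is odd in $z$. Hence \eqref{divT} follows from
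\begin{align}
\int_Q 2\xi q+\xi_r(H^2+P)+\xi_zS&=0,\label{weakR}\\
\int_Q \frac1r\bigl(\chi_rS+\chi_z(H^2-P)\bigr)&=0,\label{weakZ}\\
\int_Q H(\Psi_r\eta_z-\Psi_z\eta_r)&=0\label{weakT}
\end{align}
for all smooth $\xi,\eta,\chi$ with compact support in $\overline Q\setminus\{0\}$ and $\chi(r,0)=0$.

\subsection{Structure of the paper}

Section~\ref{S:approx} solves an approximate problem on two rectangles and establishes the two tools mentioned above. The current is bounded in Section~\ref{S:current} and the flux function in Section~\ref{S:local}. In Section~\ref{S:limit} we take the limit and verify the boundary conditions. Section~\ref{S:cross} treats the light cylinder and contains the proofs of both theorems. A barrier is constructed in the Appendix.

The equation is invariant under multiplication of $\Psi$, $H$ and $\psi_o$ by a common factor. We work with $\psi_o=1$ and normalize the dipole moment at the end.

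\section{Approximation of \eqref{pulsar}}\label{S:approx}

Let $0<\delta<r_Y/100$, let $n\geq1/\delta$ be an integer, and put $h=n^{-3}$, $r_0=\min(r_Y,1-\delta)$ and
$$
D^-=(\delta,1-\delta)\times(0,n),\qquad D^+=(1+\delta,n)\times(0,n),\qquad D=D^-\cup D^+ .
$$
Fix a smooth nonincreasing function $\omega$ with $\omega=1$ on $(-\infty,\frac14]$ and $\omega=0$ on $[\frac34,\infty)$.

Suppose that $\Psi\in C(\overline D)$ is nonnegative and nonincreasing in $z$, with $\Psi\leq1$ in $D^+$. We associate with it a function $U$ as follows. Let $g^\pm(z)=\Psi(1\pm\delta,z)$, let $Y^\pm(\psi)$ be the length of $\{g^\pm>\psi\}$, and set
$$
F(\psi)=n\int_0^\psi(Y^+-Y^-)=n\int_0^n\bigl(\min(g^+,\psi)-\min(g^-,\psi)\bigr)dz .
$$
Let $\bar F=\max(-10,\min(10,F))$. Put $u_i=\bar F(ih)$ for $0\leq i\leq n^3$ and $u_{n^3+1}=\min(u_{n^3},0)$. Define
$$
U(\psi)=u_{i+1}+(u_i-u_{i+1})\,\omega(\psi/h-i)\quad\mbox{for }ih\leq\psi\leq(i+1)h,\ 0\leq i\leq n^3,
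$$
and extend $U$ by constants. Then $U$ is smooth and depends continuously on $\Psi$. We have $|U|\leq10$, $|U'|+|U''|\leq k:=Cn^6$ and $U(0)=U'(0)=U'(1)=0$. Moreover $U'\leq0$ on $[1,\infty)$, and $U$ is a nonpositive constant on $[1+h,\infty)$.

The purpose of this definition is the inequality
\begin{equation}\label{sign}
U(g^-(z))\leq U(g^+(z))+\frac2n\qquad\mbox{for all }z .
\end{equation}
Indeed, $g^-(z)<\psi<g^+(z)$ implies $Y^-(\psi)\leq z\leq Y^+(\psi)$, and $g^+(z)<\psi<g^-(z)$ implies the reverse. Hence $F(\min(g^-,1))\leq F(g^+)$. Now \eqref{sign} follows, since $|U-\bar F|\leq n^2h=1/n$ on $[0,1]$ and $U$ is nonincreasing on $[1,\infty)$.

For a parameter $M>1$ we impose the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
&\Psi=M\omega(z/\delta)\ \mbox{ on }r=\delta,\qquad \Psi_r=0\ \mbox{ on }r=1\pm\delta\mbox{ and on }r=n,\\
&\Psi=0\ \mbox{ on }z=n,\qquad \Psi=1\ \mbox{ on the bottom of }D^+,\\
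&\Psi\geq1,\quad\Psi_z\leq0,\quad(\Psi-1)\Psi_z=0\ \mbox{ on the bottom of }D^-.
\end{aligned}
\end{equation}
The last line is a Signorini condition. We always write $b(r)=\Psi(r,0)$ and $V=(\Psi-1)_+$.

\begin{lemma}\label{L:approx}
There are $M\in(1,C(\delta)n^6]$ and $\Psi\in C^1(\overline D)\cap C^\infty(D)$, with $\Psi_z<0$ in $D$, such that $\cA\Psi+\frac12U'(\Psi)=0$ in $D$ for the function $U$ associated with $\Psi$, the conditions \eqref{bc} hold, and
\begin{equation}\label{constraint}
\int_0^nV(r_0,z)\,dz=\frac1n .
\end{equation}
The function $b$ is nonincreasing, and $b>1+h$ on $[\delta,r_0]$.
\end{lemma}

\begin{proof}
Let $\Psi_1$ solve $\cA\Psi_1=0$ in $D^-$, with values $\omega(z/\delta)$ on $r=\delta$ and $0$ on $z=n$, and with Neumann conditions on the other two sides. It increases with $n$, so $\Psi_1\geq c(\delta)>0$ on $\{r_0\}\times[0,1]$. Let $\Psi_2(r)\geq0$ solve $\cA\Psi_2=-1$ with $\Psi_2(\delta)=\Psi_2'(1-\delta)=0$. Choose $M_1=C(\delta)n^6$ such that $M_1\Psi_1-k\Psi_2\geq3$ on $\{r_0\}\times[0,1]$.

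Consider the closed convex set of pairs $(\Psi,M)$, where $\Psi\in C(\overline D)$ is as in the definition of $U$, $\Psi\leq M_1+k\Psi_2$ in $D^-$, and $1+h\leq M\leq M_1$. We map such a pair to $(\Phi,M')$. Here $\Phi$ solves the coercive problems
$$
\pm\cA\Phi+k\Phi=\mp\tfrac12U'(\Psi)+k\Psi\quad\mbox{in }D^\pm
$$
under the conditions \eqref{bc}, and $M'$ is the projection of $M+\frac1n-\int_0^nV(r_0,z)\,dz$ onto $[1+h,M_1]$.

Solutions of a uniformly elliptic Signorini problem with Lipschitz coefficients and bounded right hand side satisfy $C^{1,\alpha}$ estimates up to a flat boundary \cite{Ura}. The corners are handled by reflection; near $(\delta,0)$ the Neumann condition holds on the bottom because $M>1$. Thus $\Phi\in C^1(\overline D)$, and the map is continuous and compact. The right hand sides are nondecreasing functions of $\Psi$, so $\Phi$ inherits the bounds of $\Psi$ by comparison. They are also nonincreasing in $z$, so $\Phi_z$ is a weak subsolution. It satisfies the Neumann condition on $r=1\pm\delta$ and $r=n$, and it is nonpositive on the rest of the boundary. Hence $\Phi_z\leq0$. Schauder's theorem gives a fixed point, and $\Psi_z<0$ in $D$ by the strong maximum principle.

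At the fixed point $\cA V\geq0$, and $\Psi_z=0$ at the bottom wherever $V>0$. The maximum principle in $D^-\cap\{r>r_1\}$ gives $\Psi\leq b(r_1)$ there. So $b$ is nonincreasing and $\Psi\leq M$. If $M=1+h$, the integral in \eqref{constraint} is at most $n^{-2}$, and so $M'>M$. If $M=M_1$, then $\Psi\geq M_1\Psi_1-k\Psi_2$ gives $M'<M$. Thus $M$ is an interior point and \eqref{constraint} holds. Finally, \eqref{constraint} implies $b(r_0)\geq1+n^{-2}$.
\end{proof}

Until the end of Section~\ref{S:local}, $\Psi$ denotes such a solution. Under integral signs $U$ stands for $U(\Psi)$.

\begin{lemma}[Virial inequality]\label{L:virial}
Let $\xi\geq0$ be Lipschitz on $\overline D$ with $\xi=0$ on $r=n$. Then
\begin{multline}\label{virial}
\int_D\bigl(2\xi q+\xi_r(U+P)+\xi_zS\bigr)+\int_{r=\delta}\xi(U+P)\,dz\\
\leq\int_0^n\bigl(\xi(1-\delta,z)U(g^-)-\xi(1+\delta,z)U(g^+)\bigr)dz .
\end{multline}
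The same holds after a constant has been added to $U$.
\end{lemma}

\begin{proof}
Integrate \eqref{lawR} against $\xi$. By \eqref{bc} we have $S=0$ on the horizontal sides, $P\leq0$ on $r=1-\delta$, and $P\geq0$ on $r=1+\delta$.
\end{proof}

\begin{lemma}[Minimality]\label{L:min}
Let $W$ be Lipschitz on $\overline{D^\pm}$ with $0\leq W\leq b(r)$ and with $W=\Psi$ on the sides $z=0$, $z=n$ and $r=\delta$. Then
$$
\int_{D^\pm}|a||\nabla\Psi|^2\pm\frac{U(\Psi)}r\leq\int_{D^\pm}|a||\nabla W|^2\pm\frac{U(W)}r .
$$
\end{lemma}

\begin{proof}
We adapt the calibration of \cite{AAC}. For $0<\psi<b(r)$ let $p(r,\psi)$ be the value of $\nabla\Psi$ at the point $(r,z)$ where $\Psi=\psi$. By \eqref{lawZ} the form
\begin{equation}\label{form}
\frac{U-P}{r}\,dr-\frac Sr\,dz=\Bigl(a|p|^2+\frac Ur\Bigr)dr-2ap_1\,d\psi
\end{equation}
is closed. It has a Lipschitz primitive $\Sigma(r,\psi)$, which is constant on each Neumann side because $p_1=0$ there. Put $\Theta(r,\psi)=\int_0^\psi2ap_2$. Replacing $W$ by $(1-t)W+t\Psi$ and letting $t\to0$ afterwards, we may assume $0<W<b$ in the interior. Then
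$$
a|\nabla W|^2-\frac{U(W)}r=a|\nabla W-p(r,W)|^2-\pa_r\bigl[\Sigma(r,W)\bigr]+\pa_z\bigl[\Theta(r,W)\bigr].
$$
The integral of the last two terms does not depend on $W$, and the square vanishes for $W=\Psi$. Multiply by $\sgn a$.
\end{proof}

Since $b\geq1$, every function with values in $[0,1]$ satisfies the constraint $0\le W\le b$.

\section{Bounds for the current}\label{S:current}

Let $\nu=-\min U\geq0$. The minimum is attained at some $c_0\in[0,1]$. We put $\hat U=U+\nu$ and $e(W)=|a||\nabla W|^2+\hat U(W)/r$.

\begin{lemma}\label{L:outer}
There is an absolute constant $C$ such that $\int_{D^+\cap\{r,z\leq t\}}e(\Psi)\leq Ct$ for all $t\geq2$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
\Phi=c_0+(1-c_0)\Bigl(1-\frac{2z}r\Bigr)_+-c_0\Bigl(1-\frac{2(n-z)}r\Bigr)_+,\\
\xi=\Bigl(\frac rt-1\Bigr)_++\frac{(z-t)_+}r .
\end{gather*}
The function $W=\max(\Phi-\xi,\min(\Psi,\Phi+\xi))$ is admissible in Lemma~\ref{L:min}. It differs from $\Psi$ only in $G=D^+\cap\{r<2t,\ z<t+r\}$. In $G$ the gradients of $\Phi\pm\xi$ are bounded by $C/r$. Moreover $\Phi\pm\xi=c_0$ outside a subset whose vertical sections have length at most $Cr$. Hence $\int_Ge(\Phi\pm\xi)\leq Ct$, and minimality gives $\int_{\{W\neq\Psi\}}e(\Psi)\leq Ct$. In the remaining part of $\{r,z\leq t\}$ we have $\Psi=\Phi$.
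\end{proof}

We insert this bound into the virial inequality. For $2\leq\ell\leq n/2$ let
$$
\varphi(r)=\bigl(4+\min(r,1-\delta)^2\bigr)\min\Bigl(1,\Bigl(1-\frac{\log(r/2)}{\log\ell}\Bigr)_+\Bigr).
$$
In $D^-$ we have $\varphi'=2r$ and $\varphi'P\geq-\frac12\varphi q$. In $D^+$ we have $|\varphi'(\hat U+P)|\leq5e(\Psi)/\log\ell$. On the support of $\varphi$ we have $|S|\leq4\ell^2q$. Thus, for Lipschitz $\chi(z)\geq0$, inequality \eqref{virial} with $\xi=\varphi\chi$ and \eqref{sign} yield
\begin{multline}\label{large}
\frac12\int_D\varphi\chi q+2\int_{D^-}r\chi\hat U+\int_{r=\delta}\varphi\chi(\hat U+P)\,dz\\
\leq\frac5{\log\ell}\int_{D^+\cap\{r<2\ell\}}\chi e(\Psi)+\frac{10}n\int_0^n\chi+\int_D\varphi\,(4\ell^2|\chi'|-\chi)_+\,q .
\end{multline}

\begin{lemma}\label{L:current}
If $\delta$ is small and $n$ is large enough, depending on $\delta$, then
\begin{align}
-\delta\leq U(\psi)\leq9\min(\psi,1)^2+\delta&\qquad\mbox{for }\psi\geq0,\label{Ubound}\\
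\Bigl|\int_0^\psi(Y^+-Y^-)\Bigr|\leq\frac{11}n&\qquad\mbox{for }0\leq\psi\leq1.\label{match}
\end{align}
\end{lemma}

\begin{proof}
Keep $\delta$ fixed and let $n\to\infty$. Use \eqref{large} with $\ell=n^{1/4}$ and $\chi=\min\bigl(1,e^{(z-n/2)/(4\sqrt n)}\bigr)$. The last term vanishes, so the right hand side is $O(n/\log n)$ by Lemma~\ref{L:outer}. On $r=\delta$ we have $\hat U+P\geq\nu$ for $z>\delta$. For $z<\delta$ we have $\chi(\hat U+P)\geq-C(\delta)n^{12}e^{-\sqrt n/9}$. With $G=(\delta,1-\delta)\times(n/2,n)$ it follows that
\begin{equation}\label{top}
\nu+\frac1n\int_G\bigl(|\nabla\Psi|^2+\hat U(\Psi)\bigr)\to0 .
\end{equation}
Since $\Psi(\delta,z)=0$ for $z>\delta$, also $\frac1n\int_G\Psi^2\to0$.

Let $\zeta(r)=\min(1,2(r^2-\delta^2))$, and let $\chi_0(z)$ be a cut-off for $(n/2,n)$ with transitions of unit length. For $\psi\in[0,1]$ compare $\Psi$ with $W=(1-\chi_0)\Psi+\chi_0\psi\zeta$. This gives $\int_G\hat U(W)/r\leq\int_G(a|\nabla W|^2+\hat U(\Psi)/r)$. We divide by $n/2$ and use \eqref{top} to obtain
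$$
\hat U(\psi)\int_{\{\zeta=1,\,r<1-\delta\}}\frac{dr}r\leq\psi^2\int a\zeta'^2\,dr+o(1),
$$
uniformly in $\psi$. As $\delta\to0$ the two integrals tend to $\frac12\log2>\frac13$ and to $3$. This proves \eqref{Ubound}. In particular $|u_i|<10$, so $F(ih)=u_i$ for $i\leq n^3$. Hence $|F|\leq11$ on $[0,1]$, which is \eqref{match}.
\end{proof}

From now on $n=n(\delta)$ is chosen according to Lemma~\ref{L:current}. Constants are independent of $\delta$, and estimates on fixed sets are meant for small $\delta$.

\section{Local estimates for the flux function}\label{S:local}

\begin{lemma}\label{L:harnack}
There are $c,C,\kappa>0$ such that
\begin{itemize}
\item[(i)] $b(r)\leq C(\sigma/r)^\kappa b(\sigma)$ for $\delta\leq r\leq\sigma\leq\frac12$;
\item[(ii)] $\Psi(r,z)\geq c(r/R)^\kappa b(R)-C$ for $r\geq2\delta$ and $R\leq\frac12$;
\item[(iii)] $\Psi\geq c_\cK b(\frac12)-C_\cK$ on every compact set $\cK\subset(0,1)\times[0,\infty)$, where $c_\cK>0$.
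\end{itemize}
\end{lemma}

\begin{proof}
The even extension of $\Psi$ across the bottom of $D^-$ is a weak supersolution, so Lemma~\ref{L:barrier} of the Appendix applies. Let $\delta\leq\sigma\leq\frac12$. If $\sigma\geq2\delta$, then $\Psi\geq b(\sigma)$ on the segment $[\sigma/2,\sigma]\times\{0\}$. Otherwise $\Psi=M\geq b(\sigma)$ on the segment $\{\delta\}\times[-\delta/4,\delta/4]$. Take $\rho$ to be a small multiple of $\sigma$. Place the center at distance $3\rho/2$ below, respectively to the left of, the middle of the segment. Let $G$ be the part of the ball of radius $3\rho$ on the other side. We obtain $\Psi\geq cb(\sigma)-C$ on a ball whose radius is comparable to $\sigma$.

With $G$ an annulus, the same lemma turns a lower bound $A$ on a ball into the bound $cA-C$ on the doubled ball. A chain of $N$ such steps gives $c^NA-C$. A bounded number of steps leads to $(2\sigma,0)$ if $\sigma\le\frac14$. Since $b\geq1$, this shows $b(\sigma)\leq Cb(2\sigma)$, and (i) follows. For (ii) we start with $\sigma=R$ and need $C(1+\log(R/r))$ steps. For (iii) we start with $\sigma=\frac12$.
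\end{proof}

Near the axis we use the identification of azimuthal vector fields in $\R^3$ with cylindrically symmetric functions in $\R^5$; see Ni \cite{Ni} and Bartsch, Dohnal, Plum, Reichel \cite[Section~4]{BDPR}. If $r$ is read as the distance from an axis in $\R^5$, then
\begin{equation}\label{five}
\cA(r^2v)=r^2\cB v,\qquad\cB v:=\Div_{\R^5}\bigl((1-r^2)\nabla v\bigr)-4v .
\end{equation}
We denote by $K_t$ a closed square in the $(r,z)$-plane with sides of length $2t$ parallel to the axes. Squares in the same formula are concentric.

\begin{lemma}\label{L:local}
Let $\sigma>0$. Then $\Psi\leq C_\sigma$ for $R\geq\sigma$, and $\Psi\leq C_\sigma r$ for $z\geq\sigma$. Moreover
\begin{align}
V\leq Cb(R)\,r^2/R^2&\qquad\mbox{for }4\delta\leq R\leq\tfrac14,\label{Vbound}\\
\int_{D\cap\{R\geq\sigma,\ r\leq2,\ t\leq z\leq t+1\}}\frac{|\nabla\Psi|^2}r\leq C_\sigma&\qquad\mbox{for }0\leq t\leq n/2.\label{H1}
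\end{align}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is small. Put $\beta=b(\frac12)\geq1$. By Lemma~\ref{L:harnack}(i), $\Psi\leq C_\sigma\beta$ for $r\geq\sigma$. Let $0\le\xi\le1$ be a cut-off function with compact support in $\{r>0\}$. Comparison with $\max(\Psi,\xi)$ bounds $\int|a||\nabla\Psi|^2$ over $\{\Psi<\xi\}$. Caccioppoli's inequality for the subsolution $V$ gives $\int a\xi^2|\nabla V|^2\leq C\beta^2$. So $\int|a||\nabla\Psi|^2\leq C\beta^2$ on compact subsets of $\{r>0,z\geq0\}$. Since $|P|+|S|\leq2r|a||\nabla\Psi|^2$, inequality \eqref{virial} removes the weight:
\begin{equation}\label{H1beta}
\int_{D\cap\cK}|\nabla\Psi|^2\leq C_\cK\beta^2\qquad\mbox{for compact }\cK\subset\{r>0,\,z\geq0\}.
\end{equation}
The constant is uniform under upward translations of $\cK$ by at most $n/2$.

We claim that $\beta$ is bounded. For $r_Y<1$ this follows from Lemma~\ref{L:harnack}(iii) and \eqref{constraint}. Let $r_Y=1$ and suppose $\beta\to\infty$ along a sequence $\delta\to0$. By Lemma~\ref{L:harnack}, a subsequence of $\Psi/\beta$ converges in $(0,1)\times[0,\infty)$ to a positive solution of $\cA w=0$. By \eqref{constraint} and \eqref{H1beta}, $\int_0^\pi w(r,z)\,dz\leq C\sqrt{1-r}$ for $r\geq\frac12$. On the other hand, $\cA\log(1-r^2)=0$ and $\cA(e^{-r}\sin z)\geq0$ in $(\frac12,1)\times(0,\pi)$. The maximum principle gives
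$$
w-\tau\log(1-r^2)\geq ce^{-r}\sin z
$$
there for all $\tau>0$, with $c>0$ independent of $\tau$. Letting $\tau\to0$ we reach a contradiction.

The function $v=V/r^2$, extended evenly in $z$ and by zero to $r<\delta$, satisfies $\cB v\geq0$ in the shell $\{s/2<R<2s\}\subset\R^5$ if $4\delta\leq s\leq\frac14$. There $v\leq C(s/r)^{\kappa+2}b(s)/s^2$. The supremum of a nonnegative subsolution is locally bounded by its $L^p$ mean, for every $p>0$ \cite[Theorem~4.1]{HL}. Taking $p<4/(\kappa+2)$ we get \eqref{Vbound}. By monotonicity in $z$ it follows that $\Psi\leq C_\sigma$ for $R\geq\sigma$.

It remains to estimate the energy near the axis. Center the squares at $(0,z_0)$ with $z_0\geq\sigma$, and put $\cE(t)=\int_{K_t\cap D}a|\nabla\Psi|^2$. For $s<t\leq\sigma/2$ compare $\Psi$ with $(1-\xi)\Psi$, where $\xi$ is a cut-off between $K_s$ and $K_t$. By \eqref{Ubound},
\begin{equation}\label{hole}
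\cE(s)\leq\frac12\cE(t)+C\int_{K_t\cap D}\frac1r\Bigl(\frac{\Psi^2}{(t-s)^2}+\delta\Bigr).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\Psi(r,z)^2\leq\frac{r^2}2\int_\delta^r\frac{\Psi_r(r',z)^2}{r'}\,dr' .
\end{equation}
We use this for $r<c(t-s)$, and $\Psi\leq C_\sigma$ elsewhere. Then $\cE(s)\leq\frac34\cE(t)+C_\sigma(t-s)^{-3}$. The usual iteration \cite[Lemma~6.1]{Giu} absorbs the first term and gives $\cE(\sigma/4)\leq C_\sigma$. With \eqref{H1beta} this proves \eqref{H1}. Finally, \eqref{hardy} on a suitable horizontal line and monotonicity in $z$ give $\Psi\leq C_\sigma r$.
\end{proof}

Monotonicity also provides a modulus of continuity. Consider squares centered in $\overline{D^\pm}$ which do not meet the sides $r=\delta$, $r=n$, $z=n$. Since $\Psi$ is monotone in $z$ and $b$ is monotone, both extrema of $\Psi$ over $K_s\cap\overline{D^\pm}$ are attained on the connected set $\pa K_s\cap\overline{D^\pm}$. The squared oscillation is therefore at most $8s\int_{\pa K_s\cap D^\pm}|\nabla\Psi|^2$. Integration in $s$ gives the Courant--Lebesgue estimate
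\begin{equation}\label{CL}
\bigl(\osc_{K_\rho\cap D^\pm}\Psi\bigr)^2\log\frac t\rho\leq8\int_{K_t\cap D^\pm}|\nabla\Psi|^2,\qquad\rho<t .
\end{equation}

\section{The limit and its boundary conditions}\label{S:limit}

Take $\delta_j\to0$ and write $\Psi_j$, $U_j$, $D_j$, and so on. By Lemma~\ref{L:local} and \eqref{CL}, a subsequence of $\Psi_j$ converges to a function $\Psi$. On each side of the light cylinder the convergence is uniform on bounded sets away from the origin, and the limit is continuous up to the boundary. We may also assume
$$
1_{D_j}|\nabla\Psi_j|^2\rightharpoonup\mu\ \mbox{ as measures on }\{r>0,z\geq0\},\qquad U_j(\Psi_j)\overset{*}{\rightharpoonup}H^2\ \mbox{ in }L^\infty .
$$
Here $0\leq H\leq3\min(\Psi,1)$ by \eqref{Ubound}. For $\psi\in[0,1]$ let $U^*(\psi)$ and $U_*(\psi)$ be the largest and the smallest cluster value of $U_j(\psi_j)$ over all sequences $\psi_j\to\psi$ in $[0,1]$. They are upper and lower semicontinuous, respectively, and $0\leq U_*\leq U^*\leq9\psi^2$. Define
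$$
I=\sqrt{U^*}\ \mbox{ on }[0,1],\qquad I=0\ \mbox{ on }(1,\infty),\qquad\cN=\{U_*<U^*\}\cup\{1\}.
$$
Then $I$ is continuous at every point outside $\cN$, and $H=I(\Psi)$ a.e.\ on $\{\Psi\notin\cN\}$. Near a point with $r<1$ and $\Psi>1$ we eventually have $\cA\Psi_j=0$, with the Neumann condition on the equator. There the convergence is smooth. From now on $b,V,P,S,q$ refer to the limit.

\begin{lemma}\label{L:cont}
The function $\Psi$ is continuous, and hence of class $H^1_{loc}$, across the light cylinder. We have $b=1$ on $[r_Y,\infty)$, and $\Psi(r,z)\to0$ as $z\to\infty$, uniformly for bounded $r$.
\end{lemma}

\begin{proof}
By \eqref{constraint} the limit from the inner side is at most $1$ on $r=r_Y$. As $b$ is nonincreasing and $b\geq1$, this gives $b=1$ on $[r_Y,\infty)$. So both traces $g^\pm$ on $r=1$ take values in $[0,1]$. Suppose $g^-<g^+$ at some point. By continuity there are $z_1<z_2$ and $\psi_1<\psi_2$ with $g^-(z_1)<\psi_1$ and $\psi_2<g^+(z_2)$. Then $Y_j^+-Y_j^-\geq z_2-z_1$ on $(\psi_1,\psi_2)$ for large $j$, contrary to \eqref{match}. The case $g^+<g^-$ is symmetric.

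For large $t$ use \eqref{large} with $\ell=t^{1/4}$ and
$$
\chi(z)=\min\bigl(1,(z-1)_+\bigr)\exp\Bigl(-\frac{\dist(z,[t,2t])}{4\sqrt t}\Bigr).
$$
The term on $r=\delta$ is nonnegative. The last integrand is supported in $1\leq z\leq2$, so its integral is at most $Ct\,e^{-\sqrt t/5}$ by \eqref{H1} and Lemma~\ref{L:outer}. Lemma~\ref{L:outer} bounds the first term on the right by $Ct/\log t$. In the limit $j\to\infty$ we get
$$
\int_t^{2t}\int_0^{t^{1/8}}\frac{\Psi_r^2}r\,dr\,dz\leq\frac{Ct}{\log t}.
$$
As in \eqref{hardy}, and by monotonicity in $z$, this gives $\Psi(r,2t)^2\leq Cr^2/\log t$ for $r\leq t^{1/8}$.
\end{proof}

In particular the closed zone is a bounded subset of $\{r<r_Y\}$. The proof of \eqref{CL} now applies to $\Psi$ on all squares away from the axis. Next we show that the closed zone has not shrunk in the limit.

\begin{lemma}\label{L:Y}
We have $b>1$ on $(0,r_Y)$.
\end{lemma}

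\begin{proof}
Suppose $b(r_1)=1$ with $r_1<r_Y$. Fix $\zeta\in C_0^\infty(r_1,r_Y)$ with $\zeta\geq0$, $\zeta\not\equiv0$. By Lemma~\ref{L:cont} there is $z_1$ such that $\Psi_j<\frac12$ on $\supp\zeta\times\{z_1\}$ for large $j$. Since $V_j\leq b_j(r_1)-1\to0$ for $r\geq r_1$, Caccioppoli's inequality gives $\nabla V_j\to0$ in $L^2(\supp\zeta\times(0,z_1))$.

For $\frac12<\psi<1$ the set $\{\Psi_j=\psi\}$ is a graph over $r$. Put $y_j(\psi)=\int_{\{\Psi_j=\psi\}}\zeta^2a|\nabla\Psi_j|^2\,dr$. Multiply \eqref{lawZ} by $\zeta^2$ and integrate over $\{\Psi_j>\psi\}$. By \eqref{form},
$$
y_j(\psi)+U_j(\psi)\int\frac{\zeta^2}r\,dr=\int_{z=0}\zeta^2\,\frac{U_j(b_j)-P_j}r\,dr+\int_{\{\Psi_j>\psi\}}\frac{2\zeta\zeta'S_j}r .
$$
On the bottom $b_j>1+h_j$, so $U_j(b_j)\leq0$, $\pa_z\Psi_j=0$ and $P_j\geq0$. In the part $\{\Psi_j<1\}$ of the last integral we take $\Psi_j$ as a variable in place of $z$. With \eqref{Ubound} we obtain
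$$
y_j(\psi)\leq\eps_j^2+C\int_\psi^1\sqrt{y_j},\qquad\eps_j\to0 .
$$
Hence $\sqrt{y_j(\psi)}\leq\eps_j+C(1-\psi)$. On each level set the Cauchy--Schwarz inequality gives $(\int\zeta\,dr)^2\leq C\sqrt{y_j}\int\zeta|\pa_z\Psi_j|^{-1}dr$. Therefore
$$
z_1\int\zeta\,dr\geq\int_{1/2}^1\int_{\{\Psi_j=\psi\}}\frac{\zeta\,dr}{|\pa_z\Psi_j|}\,d\psi\geq c\int_{1/2}^1\frac{d\psi}{\eps_j+1-\psi}\to\infty,
$$
which is absurd.
\end{proof}

\begin{lemma}\label{L:dipole}
There is $m\in(0,\infty)$ such that $\Psi=mr^2/R^3+o(1/R)$ as $R\to0$.
\end{lemma}

\begin{proof}
Put $m(\sigma)=\sigma b(\sigma)$ and regard $v=V/r^2$ as a function on $\R^5\setminus\{0\}$. It is continuous, has bounded support, and satisfies $\cB v=0$ where $v>0$. We compute
$$
\cB R^{-3}=(6r^2R^{-2}-4)R^{-3},\qquad\cB R^{-1}\leq-2R^{-3}.
$$
Thus $R^{-3}+R^{-1}$ is a supersolution, and \eqref{Vbound} and the maximum principle give
\begin{equation}\label{vsup}
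v\leq Cm(\sigma)(R^{-3}+R^{-1})\qquad\mbox{for }R\geq\sigma,\ \sigma\leq\tfrac14 .
\end{equation}
By Lemma~\ref{L:Y} we have $v\not\equiv0$, so $m(\sigma)\geq c>0$ for small $\sigma$. Lemma~\ref{L:harnack}(ii) now shows that, near the origin, the set $\{v=0\}$ lies in the cusp $r\leq CR^{1+1/\kappa}$. This cusp carries the nonnegative measure $\lambda=\cB v$. We test $\lambda$ with a cut-off function for a tube of radius $C\sigma^{1+1/\kappa}$ in the shell $\sigma\leq R\leq2\sigma$. By \eqref{vsup} and Lemma~\ref{L:harnack}(i),
\begin{equation}\label{mass}
\lambda(\{\sigma\leq R\leq2\sigma\})\leq Cm(\sigma)\sigma^{2/\kappa}.
\end{equation}

For the same reasons the functions $v_\sigma(y)=\sigma^3v(\sigma y)/m(\sigma)$ are locally bounded in $\R^5\setminus\{0\}$. As $\sigma\to0$, subsequences converge smoothly off the axis. Every limit is harmonic off the axis and, being locally bounded, in all of $\R^5\setminus\{0\}$. It is nonnegative, decays at infinity by \eqref{vsup}, and equals $1$ at $(r,z)=(1,0)$. By B\^ocher's theorem it is $R^{-3}$. Thus $v_\sigma\to R^{-3}$, and evaluation at $(2,0)$ gives $m(2\sigma)/m(\sigma)\to1$. Consequently $m(\sigma)\leq C_\eps\sigma^{-\eps}$ for every $\eps>0$. By \eqref{vsup} and \eqref{mass}, $v$ is integrable and $\lambda$ is finite near the origin.

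Let $\xi=\chi(R)(1-\sigma^3R^{-3})$, where $\chi$ is a fixed cut-off equal to $1$ near $0$. Green's formula in $\R^5$ gives
$$
\frac3\sigma\int_{R=\sigma}(1-r^2)v=\int_{R>\sigma}\xi\,d\lambda-\int_{R>\sigma}v\,\cB\xi .
$$
The functions $\xi$ and $\cB\xi$ are uniformly bounded on $\{R>\sigma\}$ and converge pointwise. So the right hand side has a finite limit. The left hand side equals $m(\sigma)(3|\mathbb S^4|+o(1))$. Hence $m(\sigma)\to m\in(0,\infty)$. The claim follows because $r^2v_\sigma\to r^2$ uniformly on $R=1$.
\end{proof}

\section{Crossing the light cylinder}\label{S:cross}

It remains to show that the currents do not oscillate and that the light cylinder carries no force. Minimality pushes $H^2$ up to $U^*$ just inside the light cylinder, and down to $U_*$ just outside. The virial inequality allows only a jump in the opposite direction. We now make this quantitative.

For $z>0$ and $0<\rho<\min(z,\frac14)$ let $\langle\cdot\rangle^\pm$ denote the mean over the rectangle
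$$
Z^\pm=\{(r,z'):\rho<\pm(r-1)<2\rho,\ |z'-z|<\rho\}.
$$
Let $\gamma(z,\rho)\in[0,1]$ be the mean of $\Psi(1,\cdot)$ over $(z-\rho,z+\rho)$, and put
$$
\Gamma(z,\rho)=\langle H^2\rangle^--\langle H^2\rangle^+,\qquad
\eps(z,\rho)=\rho^{-3/2}\int_{\{|r-1|\leq2\rho,\ |z'-z|\leq\rho\}}|r-1|^{1/2}\,d\mu .
$$
For small squares centered at $(1,z_0)$, Fubini's theorem and a geometric series give
\begin{equation}\label{carleson}
\sum_{k\geq0}\int_{|z-z_0|<t}\eps(z,2^{-k}t)\,dz\leq C\mu(K_{2t}).
\end{equation}

\begin{lemma}\label{L:osc}
There is an absolute constant $C$ such that, for all $\tau\in(0,\frac12)$ and $\psi\in[0,1]$,
\begin{align}
\Gamma&\leq C(\tau+\eps/\tau),\label{up}\\
U^*(\psi)-U_*(\psi)&\leq\Gamma+C(\tau+\rho)+\frac C{\tau^2}\Bigl(\eps+\frac{|\psi-\gamma|^2}\rho\Bigr).\label{down}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi_\rho(r)=\min(1,(2-|r-1|/\rho)_+)$ and use \eqref{virial} with
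$$
\xi=\varphi_\rho(r)\min\Bigl(1,\frac{(\rho-|z'-z|)_+}{\tau\rho}\Bigr).
$$
By \eqref{sign} the upper limit of the right hand side is nonpositive. The term $\int\xi_rU_j(\Psi_j)$ tends to $2\rho(\Gamma+O(\tau))$. The terms with $P_j$ and $S_j$ contain the factor $1-r^2$, and in the limit they are bounded by $C\rho\eps/\tau$. Dropping $2\xi q_j\geq0$ we obtain \eqref{up}.

Poincar\'e's inequality on $Z^\pm$ gives $\langle|\Psi-\langle\Psi\rangle^\pm|^2\rangle^\pm\leq C\rho\eps$. We integrate $\Psi_r$ from $r=1$ and apply the Cauchy--Schwarz inequality with the weight $|r-1|^{1/2}$. This gives $|\langle\Psi\rangle^\pm-\gamma|^2\leq C\rho\eps$. The number $\gamma$ is the same for both sides by Lemma~\ref{L:cont}. Hence
\begin{equation}\label{poinc}
\langle|\Psi-\psi|^2\rangle^\pm\leq C(\rho\eps+|\psi-\gamma|^2).
\end{equation}
Let $\xi$ be a cut-off in $Z^\pm$ with $|\nabla\xi|\leq C/(\tau\rho)$, equal to $1$ outside a set of area $\tau\rho^2$. For $\psi_j\to\psi$ in $[0,1]$ compare $\Psi_j$ with $(1-\xi)\Psi_j+\xi\psi_j$. On $Z^\pm$ we have $|a|\leq C\rho$ and $1/r=1+O(\rho)$, so
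$$
\pm\bigl(\langle U_j(\Psi_j)\rangle^\pm-U_j(\psi_j)\bigr)\leq C(\tau+\rho)+\frac C\rho\int_{Z^\pm}|\nabla\Psi_j|^2+\frac C{\tau^2\rho}\langle|\Psi_j-\psi_j|^2\rangle^\pm .
$$
Let $U_j(\psi_j)$ tend, along a subsequence, to $U_*(\psi)$ in the case of $Z^+$ and to $U^*(\psi)$ in the case of $Z^-$. Adding the two limits and using \eqref{poinc} gives \eqref{down}.
\end{proof}

\begin{lemma}\label{L:density}
For squares centered at any point $(1,z_0)$ with $z_0>0$ we have $\liminf_{t\to0}\mu(K_t)/t<\infty$.
\end{lemma}

\begin{proof}
Put $w=r-1+i(z-z_0)$, and define $X^1+iX^2=1/(\rho\pm w)$ in $D_j^\pm$. Then $X^1\geq|r-1|/(\rho+|w|)^2$, and $\int X^1dz\leq\pi$ on every vertical line. Let $\chi$ be a fixed cut-off equal to $1$ on a small square $K_{t_0}$. Add \eqref{virial} with $\xi=\chi X^1$ to \eqref{lawZ} tested with $r\chi X^2$. By the Cauchy--Riemann equations the terms $(X^1_r-X^2_z)P_j$ and $(X^1_z+X^2_r)S_j$ vanish. With \eqref{H1} we are left with
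$$
\int_{D_j}\chi\Bigl(2X^1q_j+\frac{X^2S_j}r+(X^1_r+X^2_z)U_j(\Psi_j)\Bigr)\leq C .
$$
Here $|X^2S_j|\leq C|\nabla\Psi_j|^2$ and $\int\chi|\nabla X|\leq C\log(1/\rho)$. With $A(t)=t^{-2}\int_{K_t}|r-1|\,d\mu$ it follows that
$$
\int_\rho^{t_0}A(t)\,\frac{dt}t\leq C\int_{K_{t_0}}\frac{|r-1|}{(\rho+|w|)^2}\,d\mu\leq C\log\frac1\rho
$$
for small $\rho$. Thus $\liminf_{t\to0}A(t)<\infty$. Finally, \eqref{virial} with a cut-off between $K_{t/2}$ and $K_t$ gives $\mu(K_{t/2})\leq Ct(1+A(t))$.
\end{proof}

\begin{lemma}\label{L:null}
The set $\cN$ has measure zero.
\end{lemma}

\begin{proof}
Fix $\beta>0$ and $\psi_0\in(0,1)$. We show that $\psi_0$ is not a density point of the closed set $\cN_\beta=\{U^*-U_*\geq\beta\}$. By Lemma~\ref{L:cont} there is $z_0>0$ with $\Psi(1,z_0)=\psi_0$. By Lemma~\ref{L:density} there are $C_0$ and arbitrarily small $t$ with $\mu(K_{4t})\leq C_0t$. For such $t$ and any integer $N\geq1$, \eqref{carleson} provides $z$ and $\rho$ with
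$$
|z-z_0|<t,\qquad2^{-N}t\leq\rho\leq t,\qquad\eps(z,\rho)\leq CC_0/N .
$$
Choose first $\tau$ and then $N$, depending only on $\beta$ and $C_0$. For small $t$, Lemma~\ref{L:osc} then shows that the interval $|\psi-\gamma(z,\rho)|\leq c\sqrt t$ misses $\cN_\beta$, with $c>0$ independent of $t$. By \eqref{CL} we have $|\gamma(z,\rho)-\psi_0|\leq C\sqrt{C_0t}$. Hence $\cN_\beta$ omits a fixed fraction of arbitrarily small intervals around $\psi_0$. By Lebesgue's density theorem $\cN_\beta$ is a null set.
\end{proof}

\begin{lemma}\label{L:strong}
We have $\nabla\Psi_j\to\nabla\Psi$ in $L^2(r^{-1}dr\,dz)$ on compact subsets of $\overline Q\setminus(\{0\}\cup\{r=1\})$, where $\Psi_j$ is extended by zero to $r<\delta_j$.
\end{lemma}

\begin{proof}
We first work away from the axis and the light cylinder, and show that $\mu$ is absolutely continuous up to the equator. All squares are intersected with $\overline Q$. We claim that
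\begin{equation}\label{ac}
\mu(K_{\rho/2})\leq C\int_{K_{4\rho}}(1+|\nabla\Psi|^2).
\end{equation}
If $\Psi>1$ on $K_{2\rho}$, this follows from smooth convergence. Otherwise $V\leq\osc_{K_{2\rho}}\Psi$ on $K_{2\rho}$, and Caccioppoli's inequality controls $\nabla V_j$. For the part $\{\Psi_j<1\}$ compare $\Psi_j$ in $K_{2\rho}$ with $\max(\Psi_j,\xi)$. Here $\xi$ interpolates between $\min(1,\max_{K_{2\rho}}\Psi_j)$ on $K_\rho$ and $\min(1,\min_{K_{2\rho}}\Psi_j)$ on $\pa K_{2\rho}$. Together these give
$$
\limsup_{j\to\infty}\int_{K_\rho}|\nabla\Psi_j|^2\leq C(\osc_{K_{2\rho}}\Psi)^2+C\rho^2 ,
$$
and \eqref{CL} yields \eqref{ac}. Covering compact null sets by small squares of equal size, we see that $\mu$ has a density $f\geq|\nabla\Psi|^2$.

Let $x_0\in Q$ with $\Psi(x_0)\leq1$ be a Lebesgue point of $f$, an $L^2$-Lebesgue point of $\nabla\Psi$, and a point of $L^2$-differentiability of $\Psi$. We choose a comparison function $L_j$ on $K_\rho$.

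If $\nabla\Psi(x_0)\neq0$, then by Lemma~\ref{L:null} we may assume $\Psi(x_0)\in(0,1)\setminus\cN$. Let $L_j$ be the affine approximation of $\Psi$ at $x_0$. Then $U_j(L_j)-U_j(\Psi_j)\to0$ uniformly on $K_\rho$, as first $j\to\infty$ and then $\rho\to0$.

If $\nabla\Psi(x_0)=0$, then $\osc_{K_\rho}\Psi=o(\rho)$ by \eqref{CL}. Let $L_j$ be a constant which maximizes $\sgn(a)U_j$ over the range of $\min(\Psi_j,1)$ on $K_\rho$. Replacing $\Psi_j$ by $L_j$ does not increase the potential term in Lemma~\ref{L:min}.

In both cases $\limsup_j\int_{K_\rho}|\Psi_j-L_j|^2=o(\rho^4)$. Compare $\Psi_j$ with $(1-\xi)\Psi_j+\xi L_j$, where $\xi$ is a cut-off between $K_{(1-\tau)\rho}$ and $K_\rho$. Divide by $\rho^2$, and let $j\to\infty$ and then $\rho\to0$. We obtain
$$
f(x_0)\leq|\nabla\Psi(x_0)|^2+C\tau(1+f(x_0)).
$$
Since $\tau$ is arbitrary, $f=|\nabla\Psi|^2$ a.e. This is strong convergence away from the axis.

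For squares centered on the axis, iteration of \eqref{hole}, the bound $\Psi_j\leq C_\sigma r$, and \eqref{hardy} for the limit give
$$
\limsup_{j\to\infty}\int_{K_{t/2}}\frac{|\nabla\Psi_j|^2}r\leq\frac C{t^2}\int_{K_t}\frac{\Psi^2}r\leq C\int_{K_t}\frac{\Psi_r^2}r .
$$
We sum over a covering of a compact piece of the axis with bounded overlap and let $t\to0$. This shows that no energy concentrates there.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{T:exist}:} We have $S_j=0$ on all sides of $D_j^\pm$, except on $\{\delta_j\}\times(0,\delta_j)$. So \eqref{lawZ} gives \eqref{weakZ} for the approximations. We pass to the limit by Lemma~\ref{L:strong}. Near the light cylinder we use $|P_j|+|S_j|\leq C|r-1||\nabla\Psi_j|^2$ and \eqref{H1}. Near the axis we use $|U_j(\Psi_j)|\leq Cr^2+\delta_j$.

In the same way \eqref{weakR} holds if $\xi$ vanishes near $r=0$ and near $r=1$. A cut-off at distance $t$ from the axis causes an error of at most $C\int_{\{r<2t\}\cap\supp\xi}(H^2+|\nabla\Psi|^2)/r$, which tends to zero. At the light cylinder we test with $(1-\varphi_\rho)\xi$. The additional term is
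$$
\int_Q\xi\varphi_\rho'(H^2+P)=\int_\rho^\infty\xi(1,z)\Gamma(z,\rho)\,dz+o(1).
$$
By \eqref{carleson}, $\eps(z,2^{-k})\to0$ for a.e.\ $z$. Lemma~\ref{L:osc} with $\psi=\gamma$ gives $|\Gamma|\leq C(\tau+\rho+\eps/\tau^2)$. Hence $\Gamma(z,2^{-k})\to0$ for a.e.\ $z$, and \eqref{weakR} follows by dominated convergence.

By Lemma~\ref{L:null} we have $H\nabla\Psi=\nabla\Lambda$ a.e., where $\Lambda=\int_1^\Psi I$. This function is constant on the equator and constant on the axis, so \eqref{weakT} holds. Thus $(\Psi,I)$ is a weak solution with open flux $1$. We divide it by the constant $m$ of Lemma~\ref{L:dipole}, so that $\psi_o=1/m$. Conditions (B1)--(B4) and the remaining assertions were established in Section~\ref{S:limit}. \qed

\medskip
\noindent
{\em Proof of Theorem~\ref{T:wind}:} We return to the normalization $\psi_o=1$.

(i) The bound $I\leq3\psi$ comes from \eqref{Ubound}. Suppose $I=0$ a.e. In a disc compactly contained in $\{r>1,z>0\}$ let $W_j$ and $W$ solve $\cA W_j=\cA W=0$, with the boundary values of $\Psi_j$ and $\Psi$. Then $W_j\to W$ uniformly, and Lemma~\ref{L:min} gives
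$$
\int|a||\nabla(\Psi_j-W_j)|^2\leq\int\frac{U_j(W_j)+\delta_j}r .
$$
If $W$ is not constant, then $\nabla W\neq0$ a.e.\ by analyticity. So $U^*(W)=0$ a.e., and therefore $\Psi=W$. If $W$ is constant, then $\Psi=W$ by monotonicity in $z$. Hence $\cA\Psi=0$ for $r>1$.

For $t>0$ the function $w=(1-\Psi-z/t)_+\le1$ vanishes on $z=0$ and on $z=t$. For $\zeta\in C_0^\infty(1,\infty)$, Caccioppoli's inequality gives
$$
\int_{\{0<z<t\}}|a|\zeta^2|\nabla w|^2\leq4t\int|a|\zeta'^2\,dr .
$$
The integral of $1/|a|$ diverges both at $1$ and at $\infty$. So we can let $\zeta\to1$ in such a way that the right hand side tends to zero. Thus $\Psi\geq1-z/t$ for every $t$, and $\Psi=1$ for $r>1$. This contradicts (B4).

(ii) We have $r(|E|^2+|B|^2)=(r+1/r)|\nabla\Psi|^2+H^2/r$. For $r\geq2$ use Lemma~\ref{L:outer}. For $r\leq2$ use Lemma~\ref{L:local} and $H\leq3\Psi$.

(iii) Let $\chi(|x|)$ be piecewise linear, equal to $1$ on $[2,t]$ and to $0$ outside $[1,2t]$. Testing \eqref{divT} with $\chi e_R$, where $e_R=x/|x|$, gives
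$$
\int_{\R^3}\frac\chi{|x|}\bigl((E\cdot e_R)^2+(B\cdot e_R)^2\bigr)dx=-\int_{\R^3}\chi'\,T(e_R,e_R)\,dx .
$$
By (ii) the right hand side is bounded independently of $t$. \qed

\medskip
\noindent
{\bf Remark.} Suppose that $I^2$ is of class $C^1$ on an open interval $J\subset(0,1)\setminus\cN$. Then $U_j\to I^2$ locally uniformly in $J$, and minimality passes to the limit under small variations. Hence
$$
\int_Qa\nabla\Psi\cdot\nabla\xi=\int_Q\frac{I(\Psi)I'(\Psi)}r\,\xi\qquad\mbox{for }\xi\in C_0^\infty(Q\cap\Psi^{-1}(J)).
$$
The support of $\xi$ may meet the light cylinder, because $a\varphi_\rho'$ is bounded. So on such intervals the solution satisfies \eqref{pulsar} in the usual weak sense.

\section*{Appendix}

The following barrier is a one-dimensional profile of a distance function, as is customary for phase transition problems. We choose the metric so that no derivative of $U$ enters the constants. Let $d$ be the distance from a point $x$ in the metric $(dr^2+dz^2)/(1-r^2)$.

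\begin{lemma}\label{L:barrier}
For every $r_1<1$ there are $\theta,c,C>0$ with the following property. Let $0<r(x)\leq r_1$ and $\rho\leq\theta r(x)$, and let $G$ be an open subset of $\{\rho<d<3\rho\}$. Let $U$ be smooth with $|U|\leq10$. Let $\Psi$ be positive and Lipschitz on $\overline G$, with $\cA\Psi+\frac12U'(\Psi)\leq0$ weakly in $G$. If $\Psi\geq A$ on $\pa G\cap\{d<3\rho\}$, then $\Psi\geq cA-C$ in $G\cap\{d\leq2\rho\}$.
\end{lemma}

\begin{proof}
For small $\theta$ the function $d$ is smooth in the annulus, with $(1-r^2)|\nabla d|^2=1$ and $|\cA d|<\lambda:=C_1/\rho$. For $s\geq10$ let $f$ solve
$$
f''=\lambda f'-\tfrac12U'(f),\qquad f(0)=0,\quad f'(0)=s .
$$
Then $(f'^2+U(f))'=2\lambda f'^2$. Since $|U|\leq10$, it follows that $s/2\leq f'\leq C_2s$ on $[0,2\rho]$. Take $s=A/(3C_2\rho)$. If this number is less than $10$, then $A\leq C$ and there is nothing to prove.

For $\rho\leq t\leq3\rho$ the functions $w_t=f((t-d)_+)$ are smaller than $A$ on $\overline G$. Where they are positive,
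$$
\cA w_t+\tfrac12U'(w_t)=(\lambda-\cA d)f'>0 .
$$
We apply Serrin's sweeping argument, starting from $w_\rho=0<\Psi$. At a first contact point of $w_t$ and $\Psi$ we would have $0<\Psi<A$ and $d<3\rho$, so the point would lie in $G$. Near it $\cA(\Psi-w_t)<0$, which contradicts the minimum principle. Hence $\Psi\geq w_{3\rho}\geq f(\rho)\geq A/(6C_2)$ for $d\leq2\rho$.
\end{proof}

\end{document}
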